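# A short proof of the minimum distance of line orthogonal Grassmann codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The line Grassmann code of the parabolic quadric $Q(2n,q)$, $q$ odd, has minimum distance $q^{4n-5}-q^{3n-4}$, and its words of minimum weight are projectively equivalent. We prove this using a union bound for alternating forms of rank at least 4 and a product formula for forms of rank 2. The same two steps apply in even characteristic and to hyperbolic and elliptic quadrics.

## 1. Introduction

Let $V$ be a vector space of dimension $2n+1$ over $\mathbb F_q$, with $n\ge2$. Let $Q$ be a nonsingular quadratic form on $V$, with quadric $\mathcal Q$ and polar form $b(u,v)=Q(u+v)-Q(u)-Q(v)$. Orthogonality $\perp$ refers to $b$. All dimensions are vector dimensions, so points and lines have dimensions 1 and 2.

Fix a basis $u_\ell,v_\ell$ of each line $\ell$ of $\mathcal Q$. The code $\mathcal P_{n,2}$ defined by the Plücker embedding of these lines consists of the words
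$$\bigl(\varphi(u_\ell,v_\ell)\bigr)_\ell,\qquad \varphi\text{ an alternating bilinear form on }V.$$
A *support line* of $\varphi$ is a line of $\mathcal Q$ on which $\varphi$ is not identically zero. The weight $\operatorname{wt}(\varphi)$ is the number of support lines.

Two words are *projectively equivalent* if a monomial automorphism of the code maps one to the other. Equivalently, a projectivity preserving the embedded set of lines maps one corresponding hyperplane to the other. Nonzero scalars and elements of the orthogonal group $O(Q)$ induce such automorphisms.

**Theorem.** *Let $q$ be odd, $n\ge2$ and $d=q^{4n-5}-q^{3n-4}$. The least weight of a nonzero alternating form is $d$, and all words of weight $d$ are projectively equivalent. More precisely:*

*(a) If $n\ge3$, then $\operatorname{wt}(\varphi)=d$ exactly when $\varphi$ has rank 2 and its radical meets $\mathcal Q$ in a cone with a point as vertex and a hyperbolic quadric as base. Up to scalars, these words form one orbit of $O(Q)$.*

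*(b) If $n=2$, the words of weight $d$ form one orbit of the monomial automorphism group. Up to scalars, they form two orbits of $O(Q)$.*

In particular, $\mathcal P_{n,2}$ has dimension $\binom{2n+1}{2}$ and minimum distance $d$.

### Previous work

Cardinali and Giuzzi [1] introduced these codes and found the minimum distance for $n=2$.

The general result for odd $q$ is the main theorem of Cardinali, Giuzzi and Pasini [2]. They put the matrices $M$ and $S$ of the two forms into simultaneous normal form, assuming that $M^{-1}S$ has as many eigenvectors as possible. They then count or bound four classes of points in four cases, optimise over two parameters, and finally remove the assumption.

The revised journal version, with Kaipa [3], is the simplest earlier proof I know of. It uses a recursive formula for the weight and records the two orbits for $n=2$. For [3] I rely on the account in [4] rather than on its full text.

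Cardinali and Giuzzi [4] apply the same formula for even $q$. They estimate the number of eigenvectors of an auxiliary matrix in terms of the rank, optimise that estimate, and then study forms of rank 2 separately. A recent survey is [5].

### What is new

The theorem is known, and the contribution here is its proof. I keep two ideas from [2, 3, 4]: counting support lines through each point, and describing the points on no support line as eigenvectors. Two observations replace the rest of the analysis.

1. **In rank at least 4, the eigenvectors need not be counted.** They lie in $q$ subspaces of codimension at least 4, and the union bound already gives $\operatorname{wt}(\varphi)>d$. The position of the radical and the relations between eigenspaces play no role.
2. **In rank 2, the weight is a product.** Count each support line once, at the point where it crosses a suitable hyperplane containing the radical. All crossing points contribute equally, so points need not be sorted into classes. Slicing by a hyperplane is a familiar device for ordinary Grassmann codes [6].

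No simultaneous normal forms, systems of quadratic equations, optimisation or induction are needed. The only external inputs are textbook facts on quadrics. Section 5, which the theorem does not need, applies the two steps to other quadrics.

## 2. Lines leaving a hyperplane

Write $[k]=(q^k-1)/(q-1)$. We use the following standard facts [7, 8].

**(F1)** A nonsingular quadric in dimension $2m+1$ has $[2m]$ points. In dimension $2m$ it has $[2m-1]+\varepsilon q^{m-1}$ points, where its *type* $\varepsilon$ is $1$ if it is hyperbolic and $-1$ if it is elliptic. In both cases, totally singular subspaces have dimension at most $m$.

**(F2)** The lines of a nonsingular quadric through one of its points $p$ are the points of a nonsingular quadric in $p^\perp/p$. In even dimension, the two quadrics have the same type.

**(F3)** (Witt's theorem.) For $q$ odd, every isometry between two subspaces of $V$ extends to an element of $O(Q)$.

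In dimension $2m+1$, a hyperplane either cuts a nonsingular quadric of type $\pm1$, or is the tangent hyperplane $e^\perp$ at a point $e$ of the quadric. We say that the hyperplane has type $\pm1$ or $0$ accordingly. All three types occur. A tangent hyperplane contains $1+q[2m-2]=[2m-1]$ points of the quadric. Thus a hyperplane of type $\varepsilon\in\{0,\pm1\}$
$$\text{contains }\ [2m-1]+\varepsilon q^{m-1}\ \text{ points of the quadric and misses }\ q^{2m-1}-\varepsilon q^{m-1}. \tag{1}$$

**Lemma.** *Let $H$ be a hyperplane of $V$ of type $\varepsilon$, and let $p$ be a point of $\mathcal Q$ in $H$ with $H\ne p^\perp$. Then exactly $q^{2n-3}-\varepsilon q^{n-2}$ lines of $\mathcal Q$ through $p$ are not contained in $H$.*

*Proof.* These lines are the points of the quadric in $p^\perp/p$ outside the hyperplane $\bar H=(H\cap p^\perp)/p$. This hyperplane also has type $\varepsilon$. Indeed, if $H=e^\perp$ is tangent, then $\bar H$ is tangent at $\langle e,p\rangle/p$. Otherwise, apply (F2) to the quadric in $H$. Now use (1) with $m=n-1$. ∎

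## 3. Proof for $n\ge3$

Put $\delta=q^{2n-3}-q^{n-2}$, so that $d=q^{2n-2}\delta$. Let $\varphi$ be a nonzero alternating form, with radical $R$. Its rank is even.

### Step 1: rank at least 4

For $\lambda\in\mathbb F_q$, consider the subspace
$$K_\lambda=\{u\in V:\ \varphi(u,\cdot)=\lambda\, b(u,\cdot)\}.$$
Each $K_\lambda$ has dimension at most $2n-3$. For $K_0=R$, this is the assumption on the rank. For $\lambda\neq0$, every $u\in K_\lambda$ satisfies $0=\varphi(u,u)=2\lambda Q(u)$. So $K_\lambda$ is totally singular, and $\dim K_\lambda\le n\le 2n-3$.

These $q$ subspaces share the zero vector, so their union has fewer than $q^{2n-2}$ elements. By (F1), there are $q^{2n}$ vectors with $Q(u)=0$. Hence more than $q^{2n}-q^{2n-2}$ of them lie in no $K_\lambda$.

For such a vector $u$, the kernel $H$ of $\varphi(u,\cdot)$ is a hyperplane that contains $u$ and differs from $u^\perp$. The support lines through $u$ are the lines of $\mathcal Q$ through $u$ not contained in $H$. By the Lemma, there are at least $\delta$ of them. Each line has $q^2-1$ nonzero vectors, so
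$$\operatorname{wt}(\varphi)>\frac{q^{2n}-q^{2n-2}}{q^2-1}\,\delta=d .$$

### Step 2: rank 2

Now $\varphi$ induces a nondegenerate form on the 2-dimensional space $V/R$. The support lines are therefore the lines of $\mathcal Q$ disjoint from $R$.

Let $H$ be any hyperplane containing $R$. Since $R$ is a hyperplane of $H$, a line is disjoint from $R$ exactly when it meets $H$ in a single point and that point is outside $R$. Hence
$$\operatorname{wt}(\varphi)=\sum_{p\in\mathcal Q\cap(H\setminus R)}\#\{\text{lines of $\mathcal Q$ through $p$ not contained in $H$}\}. \tag{2}$$

**Case A: the quadric in $R$ is singular.** This means that $e\subseteq R\subseteq e^\perp$ for some point $e$ of $\mathcal Q$. Take $H=e^\perp$. By the Lemma, every term of (2) equals $q^{2n-3}$.

Let $\rho$ be the type of the hyperplane $R/e$ of $e^\perp/e$. By (1), there are $q^{2n-3}-\rho q^{n-2}$ lines of $\mathcal Q$ through $e$ not contained in $R$. The points $p$ in (2) are the points other than $e$ on these lines, $q$ on each. Thus
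$$\operatorname{wt}(\varphi)=q^{2n-2}\,(q^{2n-3}-\rho q^{n-2})\ \ge\ d,$$
with equality exactly when $\rho=1$.

**Case B: the quadric in $R$ is nonsingular.** Then $R^\perp$ is nonsingular too, so it contains a vector $a$ with $Q(a)\ne0$. Take $H=a^\perp$, which has type $\varepsilon=\pm1$. The number of terms in (2) is
$$[2n-1]+\varepsilon q^{n-1}-[2n-2]=q^{2n-2}+\varepsilon q^{n-1}.$$
By the Lemma,
$$\operatorname{wt}(\varphi)=(q^{2n-2}+\varepsilon q^{n-1})(q^{2n-3}-\varepsilon q^{n-2})=q^{4n-5}-q^{2n-3}>d .$$

### Conclusion

We have shown that $\operatorname{wt}(\varphi)\ge d$. Equality holds exactly when $R/e$ is a hyperbolic hyperplane of $e^\perp/e$ for some point $e$ of $\mathcal Q$.

Such subspaces $R$ exist. Each is the orthogonal sum of a singular point and a hyperbolic space of dimension $2n-2$. They are therefore all isometric, and by (F3) they form one orbit of $O(Q)$. Finally, a subspace of codimension 2 is the radical of exactly one alternating form up to scalars. This proves the theorem for $n\geq3$. ∎

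## 4. Proof for $n=2$

Here the code is that of the quadratic forms on $\mathrm{PG}(3,q)$. This identification is known (see [1]), and we verify it directly.

Fix an invertible alternating $4\times4$ matrix $J$. For column vectors $x,y\in\mathbb F_q^4$, write $x\wedge y=xy^T-yx^T$. By the Klein correspondence [8, 9], we may take $V$ to be the space of alternating $4\times4$ matrices $X$ with $\operatorname{tr}(JX)=0$, and $Q$ to be the Pfaffian. The points of $\mathcal Q$ correspond to the $J$-isotropic lines of $\mathrm{PG}(3,q)$. The lines of $\mathcal Q$ are
$$\ell_x=\{x\wedge y:\ x^TJy=0\},$$
one for each point $\langle x\rangle$ of $\mathrm{PG}(3,q)$. Choose the basis $x\wedge y,\ x\wedge z$ of $\ell_x$ so that $y^TJz=-1$.

For a symmetric matrix $S$, put $\varphi_S(X,Y)=\operatorname{tr}(SXJY)$. This form is alternating, because $XJX$ is skew-symmetric. Multiplying out gives $(x\wedge y)J(x\wedge z)=xx^T$, so
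$$\varphi_S(x\wedge y,\ x\wedge z)=x^TSx .$$
In particular, $S\mapsto\varphi_S$ is injective. It is a linear map between spaces of dimension 10, so it is bijective. The words are thus the evaluations of quadratic forms at the points of $\mathrm{PG}(3,q)$.

A quadric of $\mathrm{PG}(3,q)$ is a pair of distinct planes, a repeated plane, a line, a cone over a conic, or a nonsingular quadric [9]. A pair of planes has $2q^2+q+1$ points, and the others have at most $(q+1)^2$. The minimum weight is therefore
$$[4]-(2q^2+q+1)=q^3-q^2=d.$$
It is attained exactly by the products of two independent linear forms. The group $\mathrm{GL}_4(q)$ acts on the code by monomial automorphisms and is transitive on these products. So all words of weight $d$ are projectively equivalent.

It remains to count the orbits of $O(Q)$. There are two kinds of plane pair, according to whether the common line is isotropic or not. The group $\mathrm{Sp}(J)$ acts on $V$ by the isometries $X\mapsto gXg^T$. By Witt's theorem for $J$, it is transitive on each kind.

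The points of $\mathcal Q$ on no support line correspond to the isotropic lines contained in the plane pair. Each plane contains $q+1$ isotropic lines, so there are $2q+1$ such points for one kind and $2q+2$ for the other. Hence $O(Q)$ does not merge the two kinds. This proves (b). ∎

## 5. Other quadrics

The first statement below is due to Cardinali and Giuzzi [4]. I do not know a reference for the second.

**Proposition 1.** *For $q$ even and $n\ge2$, the code $\mathcal P_{n,2}$ has minimum distance $d$. Up to scalars, its words of weight $d$ form one orbit of $O(Q)$.*

*Proof.* Formula (1) and the Lemma hold in every characteristic. Now $b$ is alternating, and the forms $\varphi-\lambda b$ all give the same word. Given a nonzero word, choose $\varphi$ of least rank among these forms.

If that rank is at least 4, every $K_\lambda=\operatorname{Rad}(\varphi-\lambda b)$ has dimension at most $2n-3$, and Step 1 applies.

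If it is 2, Step 2 applies, except that in Case B every hyperplane containing $R$ may be tangent. In that event take one of them, $H=e^\perp$. Then $e$ is outside $R$, and (2) has $q^{2n-2}$ terms. The term $p=e$ is zero and the others equal $q^{2n-3}$. So the weight is again $q^{4n-5}-q^{2n-3}$.

In even characteristic, Witt's theorem holds for subspaces meeting $\operatorname{Rad}(b)$ trivially [8, Chapter 7]. The extremal subspaces $R$ have this property, since the radical of $b|_R$ is the singular point $e$, whereas $\operatorname{Rad}(b)$ is a nonsingular point. ∎

**Proposition 2.** *Let $q$ be any prime power. Consider a nonsingular quadric of type $\sigma=\pm1$ in dimension $2m\ge8$. The code defined by its lines has minimum distance*
$$q^{4m-7}\quad\text{if }\sigma=1,\qquad\qquad (q^{2m-3}-q^{m-2})(q^{2m-4}-q^{m-2})\quad\text{if }\sigma=-1 .$$

*Proof.* In the proof of the Lemma, $H=a^\perp$ and $\bar H$ are both tangent exactly when $Q(a)=0$. By (F1) and (F2), the count becomes $t=q^{2m-4}$ for tangent $H$, and $s=q^{2m-4}+\sigma q^{m-2}$ otherwise.

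Put $\delta'=\min(s,t)$. Put $c=q^{2m-3}$ if $\sigma=1$, and $c=q^{2m-3}-q^{m-2}$ if $\sigma=-1$. The claimed distance is $c\delta'$. For even $q$, choose $\varphi$ of least rank as in Proposition 1.

In rank 2, Case A gives the weights $q^{2m-3}t$ and $q^{2m-3}s$. Case B gives $(q^{2m-3}-\tau q^{m-2})s$, where $\tau=\pm1$ is the type of $R$. All four occur, and the least is $c\delta'$.

In rank at least 4, every $K_\lambda$ has dimension at most $2m-4$. For odd $q$, this uses $m\le2m-4$. There are $q^{2m-1}+\sigma(q^m-q^{m-1})$ vectors with $Q(u)=0$, so Step 1 gives
$$\operatorname{wt}(\varphi)>\frac{q^{2m-1}+\sigma(q^m-q^{m-1})-q^{2m-3}}{q^2-1}\,\delta'\ \ge\ c\delta'. \qquad ∎$$
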